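\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\ssw}{\mathbf{sw}}
\newcommand{\tx}{\tilde X}
\newcommand{\tz}{\tilde Z}
\newcommand{\call}{\mathcal L}
\newcommand{\calo}{\mathcal O}
\newcommand{\calj}{\mathcal J}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Line bundles on rational singularities]
{Line bundles on rational surface singularities:\\ a short proof of the Seiberg--Witten identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{LB} N\'emethi extended a conjecture of \cite{NN} from the geometric genus of a normal surface singularity to line bundles on its resolution. His main theorem \cite[6.2]{LB} settles the extended conjecture for rational singularities. It says that if the Chern class of a line bundle $\call$ lies in an explicit set $\bL'$, then
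$$h^1(\call)=-\ssw_{M,[k]}-\frac{k^2+s}{8},\qquad k=K-2c_1(\call).$$
Here $M$ is the link, $K$ is the canonical class, $s$ is the number of exceptional curves, and $\ssw$ is defined by Heegaard Floer homology. This note gives a short proof of that theorem.

The difficulty is to show that $M$ has no reduced Floer homology and to find its correction terms. In \cite{LB} this is quoted from \cite[6.3, 8.3]{NOSZ}. The argument there uses the combinatorial $\Z[U]$-module of \cite{OSzP}, with its blow-down invariance and its own surgery sequence. It identifies this module with $HF^+$, and computes it by graded roots. The version without $U$ in \cite{ABDS}, written for instanton homology, also goes through a combinatorial model and its surgery sequence. The identification holds for all plumbing trees by \cite{Ze}, which rests on the link surgery formula; see \cite{Kh} for the correction terms. For the torsion-theoretic version of $\ssw$ there is a different approach through a surgery formula \cite{BN}.

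We replace this machinery by a dimension count. Let $V\subset\HF(M)$ be spanned by the relative invariants of the plumbing. Artin's criterion gives $\dim V\le |H_1(M)|$. This bound alone forces the surgery triangle to split where needed. As a result, the property $V=\HF(M)$ does not depend on the Euler numbers, as long as the graph stays rational. But every tree has Euler numbers which make it a resolution graph of a smooth point, and for these the property is clear. We need no combinatorial model, graded roots or analysis of bad vertices. The induction uses neither the $U$-action, nor $HF^\infty$, nor the $\Z_2$-grading.

Several ingredients are borrowed. The relative invariants and the relations \ref{sphere} and \ref{maps} come from \cite[\S2]{OSzP} (compare \cite[Theorem 1.5]{ABDS}), and so does the use of additivity of determinants in the triangle. Varying the Euler numbers among rational graphs is an idea of \cite{NOSZ}. The two moves in \ref{bound} are those of \cite{Laufer} and \cite[4.1.1]{LB}. Our contribution is the argument of \ref{full}, which makes these few facts sufficient. We prove all of them, quoting from Floer theory only the general properties stated in \ref{sw} and \ref{axioms}.

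Sections 3 and 4 contain the analytic part, treated by standard methods. Section 3 also recovers the other two theorems of \cite{LB}; only the equivariant form of the conjecture needs them. Section 5 states the conjecture, and the last two sections prove it.

\section{Preliminaries}

\subsection{Graphs.}\label{graphs}
A \emph{graph} $\Gamma$ will be a finite forest, possibly empty, with vertex set $\calj$ and integer weights $e_j$. Put $s=\#\calj$. The lattice $L=\bigoplus_j\Z E_j$ carries the form with $E_j^2=e_j$, $(E_i,E_j)=1$ for adjacent vertices, and $(E_i,E_j)=0$ otherwise. We always require this form to be negative definite. Let $L'\subset L\otimes\Q$ be the dual lattice, with dual basis $\{D_j\}$, and let $H=L'/L$. The order of $H$ is $\det\Gamma:=\det(-(E_i,E_j))$, with $\det\emptyset=1$.

We order $L\otimes\Q$ by the coefficients of the $E_j$, and put $L_e=\{l\in L: l\geq0\}$. An element $m$ is \emph{nef} if $(m,E_j)\ge0$ for all $j$. Define $K\in L'$ by $(K,E_j)=-e_j-2$, and set
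$$\chi(z)=-\frac{(z,z+K)}2,\qquad q(l')=\frac{(K-2l')^2+s}{8}.$$
Expanding the square gives
\begin{equation}\label{q}
q(l'-z)-q(l')=-\chi(z)-(l',z).
\end{equation}

Let $P(\Gamma)$ be the 4-manifold obtained by plumbing disc bundles over spheres along $\Gamma$, and taking the boundary sum over the components; $P(\emptyset)=B^4$. Its boundary $M(\Gamma)$ is a rational homology sphere with $H_1=H$. The first Chern class identifies the $spin^c$-structures on $P(\Gamma)$ with $Char(\Gamma)=K+2L'$. By restriction, those on $M(\Gamma)$ are the cosets $[k]=k+2L$.

\subsection{Lemma. (Liftings.)}\label{lift}
{\em Every nef element is $\le0$. Each coset $h\in H$ has a greatest nef element $n_h$. For $l'\in L'$, the set $l'-L_e$ has a greatest nef element $e(l')$.}

\begin{proof}
Write a nef $m$ as $m_+-m_-$, where $m_\pm\ge0$ have no common $E_j$. Then $0\le(m,m_+)\le m_+^2$, so $m_+=0$. In particular $D=\det\Gamma\cdot\sum_jD_j$ lies in $-L_e$, and $l'+tD$ is a nef element of $l'-L_e$ for large integers $t$. Next, let $m$ be the coefficientwise maximum of two nef elements $m_1,m_2$. Then $(m,E_j)\ge(m_i,E_j)\ge0$, where $m_i$ has the larger $E_j$-coefficient. Thus both sets of nef elements in the statement are non-empty, bounded above and closed under maxima.
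\end{proof}

Let $r_h$ be the element of $h$ with all coefficients in $[0,1)$. (In \cite{LB}, $n_h$ and $r_h$ are called $l'_{ne}(h)$ and $l'_e(h)$.) Put
$$\bL'=\bigcup_{h\in H}(n_h+L_e)=\{l'\in L': e(l')=n_{[l']}\}.$$
Since $-n_{-h}$ lies in $h$ and is $\ge 0$, it is $\ge r_h$. Hence $-r_h\in\bL'$.

\subsection{Lemma. (Rational graphs.)}\label{rat}
{\em Call $\Gamma$ rational if $\chi(z)>0$ for all $z\in L$ with $z>0$.

(a) Deleting a vertex or lowering a weight preserves rationality.

(b) Every forest has weights which make it a rational graph $\Gamma^0$ with $P(\Gamma^0)\cong B^4\#s\,\CP$.}

\begin{proof}
(a) Both operations preserve definiteness. The first restricts $\chi$ to a sublattice. Lowering $e_v$ by one adds $z_v(z_v-1)/2\ge0$ to $\chi(\sum z_jE_j)$.

(b) Choose a root in each component, and let $-e_j-1$ be the number of children of $j$. The plumbing arises from $B^4$ by $s$ blow-ups: a new point for each root, and a general point of the parent curve for every other vertex. The total transforms $C_j$ of the exceptional curves satisfy $(C_i,C_j)=-\delta_{ij}$ and $K=\sum C_j$. We have $z=\sum z_jE_j=\sum a_jC_j$, where $a_j=z_j$ for a root and $a_j=z_j-z_{\mathrm{parent}(j)}$ otherwise. Therefore $\chi(z)=\sum a_j(a_j+1)/2$, a sum of non-negative terms. If $z>0$, then $a_j>0$ at a vertex of its support closest to a root.
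\end{proof}

\subsection{Resolutions.}\label{res}
Let $(X,0)$ be a complex normal surface singularity whose link $M$ is a rational homology sphere. Fix a good resolution $\pi:\tx\to X$ of a small contractible Stein representative, with exceptional curve $E=\bigcup E_j$ and dual graph $\Gamma$. Then $\tx$ is diffeomorphic to the interior of $P(\Gamma)$, and $M=M(\Gamma)$. A coherent sheaf $\mathcal F$ on $\tx$ has $H^2(\mathcal F)=0$, and $H^1(\mathcal F)=(R^1\pi_*\mathcal F)_0$ does not change when $X$ is shrunk. The singularity is \emph{rational} if $H^1(\calo_{\tx})=0$. By Artin's criterion \cite{Artin62,Artin66}, this holds if and only if $\Gamma$ is rational.

\section{Line bundles on $\tx$}

\subsection{}\label{natural}
Rationality is not assumed in this section. The exponential sequence gives
$$0\to H^1(\calo_{\tx})\to Pic(\tx)\xrightarrow{c_1}L'\to0.$$
The kernel is a complex vector space, so it is uniquely divisible. Hence $Pic(\tx)$ is torsion free. Moreover, with $N=|H|$, for each $l'\in L'$ the line bundle of the divisor $Nl'\in L$ has a unique $N$-th root. We denote it by $\calo_{\tx}(l')$; this description is Okuma's \cite{Ok}. By uniqueness, $l'\mapsto\calo_{\tx}(l')$ is a homomorphism which splits $c_1$ and has the usual meaning on $L$.

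The covering of $\tx\setminus E$ given by $\pi_1(M)\to H$ extends to a finite map $c:Z\to\tx$ with $Z$ normal \cite{GR}. The space $Z$ has only cyclic quotient singularities, and these are rational. Let $\tz\to Z$ be an equivariant resolution and $p:\tz\to\tx$ the composite. Then $p_*\calo_{\tz}=c_*\calo_Z$ and $H^1(\calo_{\tz})=H^1(c_*\calo_Z)$. The surface $\tz$ resolves the universal abelian cover $(X_a,0)$ of $(X,0)$. The characters of $H$ are $\theta(h)=e^{2\pi i(r_h,\cdot)}$, $h\in H$.

\subsection{Theorem.}\label{eigen} (\cite[3.4, 3.7]{LB})
{\em (a) The $\theta(h)$-eigensheaf of $c_*\calo_Z$ is $\calo_{\tx}(-r_h)$.

(b) For $l'\in L'$ the $\Q$-divisor $p^*l'$ is integral, and $\calo_{\tx}(l')$ is the only line bundle whose pull-back is $\calo_{\tz}(p^*l')$.}

\begin{proof}
(a) Write $r_h=\sum r_jE_j$. The meridian of $E_j$ represents $[D_j]\in H$, where $\theta(h)$ takes the value $e^{2\pi ir_j}$. Take a coordinate bidisc on which the components of $E$ are given by $u_j=0$. Since $Z$ is normal, a section of the eigensheaf is a multivalued holomorphic function off $E$, locally bounded along $E$, with monodromy $e^{2\pi ir_j}$ around $E_j$. As $0\le r_j<1$, these are exactly the holomorphic multiples of $\prod u_j^{r_j}$. So the eigensheaf is invertible, and multiplication identifies its $N$-th power with $\calo_{\tx}(-Nr_h)$.

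(b) The local generators just found are holomorphic functions on open sets of $\tz$, with divisor $p^*r_h$. This gives integrality and the pull-back formula for $l'=-r_h$, and hence for all of $-r_h+L$. For uniqueness, suppose that $p^*\call$ is trivial. The projection formula gives $\call\otimes c_*\calo_Z\cong c_*\calo_Z$. Taking determinants shows that $\call^{N}$ is trivial, and so is $\call$.
\end{proof}

By (b), our $\calo_{\tx}(l')$ is the bundle defined in \cite{LB}. By (a), the dimension of the $\theta(h)$-eigenspace of $H^1(\calo_{\tz})$ is
\begin{equation}\label{pg}
p_g(X_a,0)_{\theta(h)}=h^1(\calo_{\tx}(-r_h)).
\end{equation}

\section{A cohomological computation}

\subsection{Proposition.}\label{h1} (Cf. \cite[\S12]{Lipman}, \cite[\S4]{LB}.)
{\em If $(X,0)$ is rational and $c_1(\call)=l'$, then $h^1(\call)=q(e(l'))-q(l')$.}

\begin{proof}
First let $l'$ be nef. For each $j$ choose $(l',E_j)$ small discs transverse to $E_j$ at general points, all disjoint. After shrinking $X$, their union $C$ is a closed Stein curve in $\tx$. Since $c_1$ is injective by \ref{natural}, we have $\call\cong\calo_{\tx}(C)$. The sequence $0\to\calo_{\tx}\to\call\to\call|_C\to0$ gives $h^1(\call)=0$.

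Otherwise put $z=l'-e(l')>0$. If $z'$ is the exceptional part of the divisor of a non-zero section of $\call$, then $l'-z'$ is nef, so $z'\ge z$. Thus $H^0(\call(-z))=H^0(\call)$. Also $H^1(\call(-z))=0$ by the first case. The sequence $0\to\call(-z)\to\call\to\call|_z\to0$ now gives $h^0(\call|_z)=0$ and $h^1(\call)=h^1(\call|_z)$. By Riemann--Roch the last number is $-\chi(z)-(l',z)$. Apply \eqref{q}.
\end{proof}

\section{The conjecture}

\subsection{The invariant $\ssw$.}\label{sw}
Let $\ft$ be a $spin^c$-structure on $M$. As a graded $\Q[U]$-module,
$$HF^+(M,\ft;\Q)=\mathcal T^+_d\oplus HF_{red}$$
\cite{OSzAbs}. Here $\mathcal T^+_d=\Q[U,U^{-1}]/U\Q[U]$ has lowest degree $d=d(M,\ft)$. The summand $HF_{red}$ is finite dimensional and $\Z_2$-graded, and $U$ is nilpotent on it. The invariant denoted by $\ssw^{OSz}$ in \cite{LB} is
$$\ssw_{M,\ft}=\dim HF_{red,even}-\dim HF_{red,odd}-d/2.$$
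(Ranks over $\Z$ are used there, which gives the same number.) The group $\HF(M,\ft)$, with any coefficients, is computed from a finitely generated free graded complex over $\Z$. There is an exact sequence $\HF\to HF^+\xrightarrow{U}HF^+$ whose first map preserves degrees.

\subsection{The two versions.}\label{conj}
The \emph{strong version} \cite[5.2]{LB} of the conjecture concerns line bundles with $c_1(\call)=l'\in\bL'$. It asserts that
\begin{equation}\label{ineq}
h^1(\call)\le-\ssw_{M,[k]}-\frac{k^2+s}{8},\qquad k=K-2l',
\end{equation}
with equality when $\call=\calo_{\tx}(l')$ and $(X,0)$ is $\Q$-Gorenstein. The \emph{weak version} \cite[5.7]{LB} asserts the same bound for $p_g(X_a,0)_{\theta(h)}$, with $k=K+2r_h$, again with equality in the $\Q$-Gorenstein case.

\section{Floer classes of a plumbing}

\subsection{General properties.}\label{axioms}
Unless stated otherwise, $\HF$ has coefficients in $\F=\Z/2\Z$. All 3-manifolds below are oriented rational homology spheres, and all cobordisms are connected.

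\smallskip
(F1) \cite[\S3, \S5]{OSzProp} The space $\HF(Y)=\bigoplus_\ft\HF(Y,\ft)$ is finite dimensional, and every summand is non-zero. For a lens space, or $S^3$, every summand has dimension one.

\smallskip
(F2) \cite[\S3, \S7]{OSzTri} These spaces are $\Q$-graded, with $\HF(S^3)=\F$ in degree $0$. A $spin^c$-cobordism $(W,\fs)$ induces a map $F_{W,\fs}$ between the summands given by the restrictions of $\fs$. Its degree is $(c_1(\fs)^2-2\chi_{top}(W)-3\sigma(W))/4$. If $W=W_1\cup W_2$ is cut along a rational homology sphere, then $spin^c$-structures on $W$ correspond to compatible pairs $(\fs_1,\fs_2)$, and $F_{W,\fs}=F_{W_2,\fs_2}\circ F_{W_1,\fs_1}$.

\smallskip
(F3) \cite[\S3]{OSzTri} Let $\tilde\fs$ extend $\fs$ to $W\#\CP$. If $c_1(\tilde\fs)$ takes the value $\pm1$ on the exceptional sphere, then $F_{W\#\CP,\tilde\fs}=F_{W,\fs}$. Otherwise this map is zero.

\smallskip
(F4) \cite[\S9]{OSzProp}, \cite[\S4]{OSzBr} Let $Y_0$ and $Y_1$ be the surgeries on a knot in $Y$ with framings $\lambda$ and $\lambda+\mu$, where $\mu$ is the meridian. There is an exact triangle
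$$\HF(Y)\xrightarrow{\alpha}\HF(Y_0)\xrightarrow{\beta}\HF(Y_1)\to\HF(Y).$$
The maps $\alpha$ and $\beta$ are the sums $\sum_\fs F_{W,\fs}$ for the 2-handles attached along the $\lambda$-framed knot and along its $(-1)$-framed meridian, respectively.

\smallskip
Regard $P(\Gamma)$ minus a ball as a cobordism $W$ from $S^3$ to $M(\Gamma)$, and write $\HF(\Gamma)=\HF(M(\Gamma))$. For $k\in Char(\Gamma)$ define
$$x(k)=F_{W,k}(1)\in\HF(M(\Gamma),[k]),\qquad V(\Gamma)=\mathrm{span}\{x(k)\}_k\subset\HF(\Gamma).$$
(Cobordism maps also depend on a path joining base points \cite{ZeGr}. This does not affect $x(k)$, as $W$ is simply connected.) By (F2), $x(k)$ has degree $(k^2+s)/4$. The form is definite and $\HF(\Gamma)$ is finite dimensional, so \emph{only finitely many $x(k)$ are non-zero}.

\subsection{Lemma.}\label{sphere}
{\em Let $\epsilon=\pm1$. If $x(k)\ne0$ and $\epsilon(k,E_j)\ge-e_j$, then $x(k+2\epsilon E_j)=x(k)$.}

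\begin{proof}
Put $b=-e_j$, and let $T$ be a tubular neighbourhood of the sphere $E_j$. It is a one-vertex plumbing. Denote its classes by $y_i$, where $i\equiv b\pmod 2$ is the value of the characteristic element on $E_j$. The boundary of $T$ is a lens space, so $y_i$ lies in a one-dimensional summand determined by $i$ modulo $2b$.

Tubing together the exceptional spheres of $B^4\#b\,\CP$ embeds $T$ in that manifold. By (F3), any choice of values $\pm1$ on these spheres gives a non-zero map. By (F2), this map factors through $y_i$, where $i$ is the sum of the values. Hence $y_i\ne0$ for $|i|\le b$. It follows that $y_b=y_{-b}$. It also follows that $y_i=0$ for $|i|>b$, because its summand is spanned by some $y_{i'}$ with $|i'|\le b$, which has a different degree.

By (F2), $x(k)$ is the image of $y_{(k,E_j)}$ under the map of the complement of $T$ in $P(\Gamma)$. The hypotheses therefore force $(k,E_j)=\epsilon b$. Adding $2\epsilon E_j$ to $k$ replaces $y_{\epsilon b}$ by $y_{-\epsilon b}$, and does not change the $spin^c$-structure outside $T$.
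\end{proof}

Fix a vertex $v$, and let $\Gamma^-$ be $\Gamma$ with $e_v$ lowered by one. Linearity of the determinant in one column gives
\begin{equation}\label{det}
\det\Gamma^-=\det(\Gamma- v)+\det\Gamma.
\end{equation}
Applying (F4) to the attaching circle of $v$, with framing $e_v-1$, gives the exact triangle
\begin{equation}\label{triangle}
\HF(\Gamma- v)\xrightarrow{\alpha}\HF(\Gamma^-)\xrightarrow{\beta}\HF(\Gamma)\to\HF(\Gamma- v).
\end{equation}

\subsection{Lemma.}\label{maps}
{\em $\alpha(V(\Gamma- v))\subset V(\Gamma^-)$ and $\beta(V(\Gamma^-))=V(\Gamma)$.}

\begin{proof}
The first handle turns $P(\Gamma- v)$ into $P(\Gamma^-)$, so the inclusion follows from (F2).

The second handle adds to $\Gamma^-$ a $(-1)$-vertex $C$ adjacent to $v$. The resulting plumbing is $P(\Gamma)\#\CP$, with exceptional sphere $C$, and the vertex $v$ of $\Gamma$ corresponds to the class $E_v+C$. Fix the values of a characteristic element at all $j\ne v$. Let $x^-_i\in V(\Gamma^-)$ and $x_i\in V(\Gamma)$ be the classes with these values and with value $i$ at $v$, for $i$ of the appropriate parity. By (F2), $\beta(x^-_i)$ is a sum over all odd values on $C$. By (F3) only $\pm1$ contribute, and
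$$\beta(x_i^-)=x_{i-1}+x_{i+1}.$$
Thus $\beta(V(\Gamma^-))\subset V(\Gamma)$. Since the classes vanish for large $i$, we also have $x_i=\beta(x^-_{i+1}+x^-_{i+3}+\cdots)$, a finite sum.
\end{proof}

\section{The case of rational singularities}

\subsection{Lemma.}\label{bound}
{\em Let $\Gamma$ be rational and $l'\in h$. Then $x(K-2l')$ is either $0$ or $x(K-2n_h)$. In particular, $\dim V(\Gamma)\le\det\Gamma$.}

\begin{proof}
Assume that $x(K-2l')\ne0$. Then the set
$$S=\{m\in h: x(K-2m)=x(K-2l')\}$$
is finite and non-empty. For $m\in S$, the two cases of \ref{sphere} read
$$(m,E_j)<0\ \Rightarrow\ m-E_j\in S,\qquad (m-K,E_j)>0\ \Rightarrow\ m+E_j\in S.$$
By the first rule, a minimal element of $S$ is nef, and hence is $\le n_h$. So we can choose $m$ maximal among the elements of $S$ which are $\le n_h$. Suppose that $z=n_h-m>0$. Rationality gives $(z,z+K)<0$, so $(z+K,E_j)<0$ for some $E_j\le z$. Then
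$$(m-K,E_j)=(n_h,E_j)-(z+K,E_j)>0.$$
The second rule puts $m+E_j\le n_h$ in $S$, contrary to maximality. Therefore $n_h\in S$.
\end{proof}

\subsection{Proposition.}\label{full}
{\em If $\Gamma$ is rational, then $V(\Gamma)=\HF(\Gamma)$.}

\begin{proof}
Call a graph \emph{full} if this equality holds. We use induction on $s$; the empty graph is full. Let $\Gamma$ be any rational graph with $s\geq 1$ vertices, and let $v$ be any vertex. By \ref{rat}(a), $\Gamma^-$ and $\Gamma- v$ are rational, and the latter is full by induction. We claim that $\Gamma$ is full if and only if $\Gamma^-$ is.

Suppose that $\Gamma$ is full. By \ref{maps}, $V(\Gamma^-)$ contains $\im\alpha=\ker\beta$, and $\beta$ maps it onto $\HF(\Gamma)$. Hence it is all of $\HF(\Gamma^-)$.

Suppose that $\Gamma^-$ is full. Then $\im\beta=V(\Gamma)$ by \ref{maps}. Using (F1), \eqref{triangle}, \ref{bound} and \eqref{det}, we get
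\begin{align*}
\det\Gamma^-\le\dim\HF(\Gamma^-)&=\rank\alpha+\rank\beta\\
&\le\dim V(\Gamma- v)+\dim V(\Gamma)\\
&\le\det(\Gamma- v)+\det\Gamma=\det\Gamma^-.
\end{align*}
Equality holds throughout, so $\alpha$ is injective. By exactness the third map of \eqref{triangle} is zero, and $\beta$ is onto. Thus $\HF(\Gamma)=\im\beta=V(\Gamma)$, which proves the claim.

Now take the weights $\Gamma^0$ of \ref{rat}(b) on the same forest. This graph is full, because $M(\Gamma^0)=S^3$ and $V(\Gamma^0)\neq0$ by (F3). Lowering weights one step at a time leads from both $\Gamma$ and $\Gamma^0$, through rational graphs, to a common graph. By the claim, $\Gamma$ is full.
\end{proof}

\subsection{Theorem.}\label{main}
{\em Let $(X,0)$ be a rational singularity, with any good resolution $\tx$. Then \eqref{ineq} holds for every $\call\in Pic(\tx)$, with $l'=c_1(\call)$. It is an equality if and only if $l'\in\bL'$. Moreover, for every $h\in H$,
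$$p_g(X_a,0)_{\theta(h)}=-\ssw_{M,[K+2r_h]}-\frac{(K+2r_h)^2+s}{8}.$$
In particular, both versions of the conjecture hold for $(X,0)$.}

\begin{proof}
Put $h=[l']$ and $k=K-2l'$. By \ref{full} and \ref{bound}, the non-zero space $\HF(M,[k])$ is spanned by $x(K-2n_h)$. So it is a copy of $\F$ in degree $2q(n_h)$. By universal coefficients, $\HF(M,[k];\Q)$ has dimension at most one and is supported in the same degree. It maps onto the kernel of $U$ on $\mathcal T^+_d\oplus HF_{red}$. The first summand contributes to this kernel a line in degree $d$, and a non-zero $HF_{red}$ would contribute more. Hence $HF_{red}=0$ and $d=2q(n_h)$, so that
$$-\ssw_{M,[k]}=q(n_h).$$

The right hand side of \eqref{ineq} is therefore $q(n_h)-q(l')$. Put $z=n_h-e(l')\in L_e$. By \ref{h1} and \eqref{q}, the right hand side exceeds $h^1(\call)$ by
$$q(n_h)-q(e(l'))=\chi(z)+(n_h,z).$$
This vanishes if $z=0$, that is, if $l'\in\bL'$. If $z>0$ it is positive, since $\Gamma$ is rational and $n_h$ is nef. The formula for $p_g(X_a,0)_{\theta(h)}$ is the case $l'=-r_h\in\bL'$, by \eqref{pg}.
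\end{proof}

\subsection{Examples.}
We illustrate the count in \ref{full}. Let $\Gamma$ be the $E_8$ graph and $v$ the end of its longest arm. Then $\Gamma- v$ is the $E_7$ graph, and \eqref{det} reads $3=2+1$. Once $\Gamma^-$ is known to be full, \ref{bound} gives $\rank\beta\le1$. So $\alpha$ has rank $2$, and $\HF$ of the Poincar\'e sphere has dimension one.

For comparison, let $\Gamma$ have a central vertex $v$ of weight $-1$ and three leaves of weights $-2,-3,-7$. Both $\Gamma- v$ and $\Gamma^-$ are rational, but $\Gamma$ is not, and \eqref{det} reads $43=42+1$. Here $M(\Gamma)=\Sigma(2,3,7)$, whose $\HF$ has dimension $3$ \cite{OSzAbs}. Exactness gives $\rank\alpha=41$ and $\dim V(\Gamma)=\rank\beta=2$. Thus the bound \ref{bound} fails, and the triangle does not split.

\end{document}
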